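\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Gap Equations of the $O(N)$ Non-linear $\sigma$ Model\\ on Arbitrary Closed Three-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the large $N$ gap equations of the $O(N)$ non-linear $\sigma$ model on a closed Riemannian three-manifold, without assuming that the auxiliary field is uniform. For every metric, every coupling and every periodic, anti-periodic or $U(1)$-twisted boundary condition, we prove that there is exactly one real solution with a positive kinetic operator. It is smooth and stable, and twisting does not increase it at any point. On $S^1\times S^2$ with an anti-periodic circle of length $L$, the critical solution has negative mass squared for all radii, but its spectrum lies above $5\pi^2/9L^2$.
\end{abstract}

\section{Introduction}

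Few interacting conformal field theories in three dimensions can be solved on a curved space. The standard example is the critical $O(N)$ non-linear $\sigma$ model at large $N$, which is governed by a saddle point $\sigma(x)$ of an auxiliary field. On a homogeneous space one tries a constant $\sigma=m^2$, and the gap equation determines a single number \cite{sach,guru}. On a general manifold it is a non-linear and non-local equation for a function, and it is not evident that a solution exists.

Boundary conditions raise a second question. With the anti-periodic boundary condition (APBC), Fujii and Inami \cite{fuji} met an imaginary $m$. Oshima \cite{osh} examined $S^1\times S^2$ for very small and very large circles and concluded that the solution is unstable. He left open the stability on $S^1\times S^1\times S^1$.

APBC has since been treated on the slab \cite{slab} and on ${\bf R}\times T^2$ \cite{whit}, where a negative $m^2$ does no harm. For the periodic boundary condition (PBC) on $S^1\times S^2$, David and Kumar \cite{dk1} have developed high and low temperature expansions. Uniform solutions on squashed spheres are also known \cite{squash}. When the sphere rotates the saddle point is no longer uniform \cite{dk2}, and Mishra \cite{mish} has computed it in asymptotic expansions. Bolognesi et al.\ \cite{bol} have used concavity to prove uniqueness for the $CP^{N-1}$ model on a two-torus. A related self-consistent equation, with a finite interaction in place of the constraint, has been solved for Bose gases \cite{fkss}. We know of no existence theorem for the gap equations on a general three-manifold.

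In this paper we prove existence, uniqueness and stability on every closed three-manifold. The main tool is a comparison principle for Green functions, which leads to a pointwise bound on $\sigma$. On $S^1\times S^2$ we then treat all radii. The sign of $m^2$ indicated in Ref.~\cite{osh} is confirmed, but the conclusion of instability is reversed.

Sect.~2 sets up the equations and states the general result, which is proved in sect.~3. Sects.~4 and 5 deal with $S^1\times S^2$ and $S^1\times S^1\times S^1$. A summary follows in sect.~6.

\section{The model and its local gap equations}

Let $(M,g)$ be a smooth, closed, connected three-manifold with distance $d=d_{xy}$ and scalar curvature $R$. The boundary condition is described by a Hermitian line bundle $E$ with a smooth unitary connection $\nabla$. PBC is the trivial bundle with the trivial connection, and APBC is a flat bundle with holonomy $-1$. For a general $U(1)$ connection, which need not be flat, the $N$ real fields are paired into complex ones. The kinetic operator is
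\begin{equation}
D_V=\nabla^*\nabla+V,\qquad V=\tfrac18R+\sigma(x).
\end{equation}

The Gaussian integral over the fields converges only if $D_V$ is positive. We denote by ${\cal A}$ the set of real $V\in L^2(M)$ for which the lowest eigenvalue $\lambda_1$ of $D_V$ is positive, and write $G_V=D_V^{-1}$. Multiplication by $U\in L^2$ maps the Sobolev space $H^1$ compactly to $H^{-1}$, with norm at most $C\|U\|_2$. Hence ${\cal A}$ is open, and it is clearly convex.

For smooth $V$, Hadamard's construction \cite{hor} gives $G_V=A/(4\pi d)+w$ near the diagonal, with $A(x,y)$ and $w(x,y)$ smooth. In normal coordinates $z$ and the radial gauge centred at $y$, it reads
\begin{equation}\label{had}
G_V(z,y)=\frac{(\det g(z))^{-1/4}}{4\pi|z|}+\mu_V(y)+\ell(z)
+\frac{V(y)-R(y)/6}{8\pi}\,|z|+O(|z|^2).
\end{equation}
Here $\mu_V(y)=w(y,y)$ is real and smooth, and $\ell$ is linear. Since $G_V$ is Hermitian, $2\,{\rm Re}\,\ell$ is the differential of $\mu_V$ at $y$. In terms of the heat kernel,
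\begin{equation}\label{heat}
\mu_V(x)=\int_0^\infty du\,\bigl[\langle x|e^{-uD_V}|x\rangle-(4\pi u)^{-3/2}\bigr].
\end{equation}
This is the continuation of $\langle x|D_V^{-s}|x\rangle$ to $s=1$, so our regularization agrees with that of Refs.~\cite{guru,osh}.

Let $b$ be the expectation value of the field and $t$ the renormalized inverse coupling. The critical point is $t=0$, but we allow $t$ to be any real smooth function. The gap equations are $D_Vb=0$ and $|b|^2+\mu_V=t$. For $V\in{\cal A}$ the first gives $b=0$. On the borderline, where $D_V\ge0$ has a zero mode, $\mu_{V+\epsilon}$ diverges like $1/\epsilon$ wherever that mode is non-zero, and the second equation fails. We are left with
\begin{equation}\label{gap}
\mu_V(x)=t(x)\quad\mbox{for all }x\in M,\qquad V\in{\cal A}.
\end{equation}
The definition of $\mu_V$ is extended to non-smooth $V$ in sect.~3.1.

\medskip
\noindent{\bf Theorem.} {\it Let $M,g,E,\nabla$ and $t$ be as above.
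\begin{enumerate}
\item[(i)] Eq.~(\ref{gap}) has exactly one solution $V$, and it is smooth.
\item[(ii)] The solution is stable. On the contour $V+if$, with $f\in L^2$ real, the real part of the effective action has a strict global minimum at $f=0$. The Hessian there is a positive isomorphism from $L^2$ to $H^1$.
\item[(iii)] If $\sigma_{\rm P}$ and $G_{\rm P}$ belong to the PBC solution with the same $g$ and $t$, then $\sigma(x)\le\sigma_{\rm P}(x)$ and $|G_V(x,y)|\le G_{\rm P}(x,y)$ everywhere.
\item[(iv)] $\sigma$ is invariant under every isometry which preserves $t$ and preserves $\nabla$ up to gauge. For $t=0$, the solution for the metric $\Omega^2g$ is $\Omega^{-2}\sigma$.
\end{enumerate}}

\section{Gap equations on a closed manifold}

We solve Eq.~(\ref{gap}) by deforming $t$. The choice of $L^2$ for the potentials matters. It makes $H^1$ the space for $\mu_V$, and a function can be changed by a finite amount near a point at an arbitrarily small cost in $H^1$.

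\subsection{Small variations of the potential}

Fix a smooth $V_0\in{\cal A}$, label its data by $0$, and put $U=V-V_0$. For smooth $V\in{\cal A}$ the resolvent identity gives
\begin{equation}\label{res}
\mu_V=\mu_0-P_0U+T(U,G_V,U),
\end{equation}
where
\[
(P_Vf)(x)=\int|G_V(x,y)|^2f(y)\,dy,\qquad T(U,K,U')(x)=(G_0UKU'G_0)(x,x).
\]
We show that the right hand side of Eq.~(\ref{res}) is a smooth map from ${\cal A}$ to $H^1$.

By Hadamard's form, $|G_0|^2$ has an expansion in homogeneous terms starting with $1/(4\pi d)^2$. Thus $P_0$ is a classical elliptic pseudodifferential operator of order $-1$, with principal symbol $1/(8|k|)$. Being symmetric, it is a Fredholm operator of index zero from $L^2$ to $H^1$.

Let ${\cal K}$ be the Banach space of kernels with finite norm $\|K\|=\sup d_{xy}|K(x,y)|$. The Schwarz inequality and $\int d_{xz}^{-2}d_{zy}^{-2}dz\le C/d_{xy}$ give
\begin{equation}\label{half}
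|(KUK')(x,y)|\le C\|K\|\,\|K'\|\,\|U\|_2\,d_{xy}^{-1/2}.
\end{equation}
Iterating the resolvent identity, we have
\[
G_V(x,y)=\sum_{j=0}^3(-1)^j\bigl(G_0(UG_0)^j\bigr)(x,y)+\langle Up_x,G_VUp_y\rangle,
\qquad p_x=(G_0UG_0)(\cdot,x).
\]
By Eq.~(\ref{half}), the sum is a continuous polynomial in $U$ with values in ${\cal K}$. Moreover $p_x$ is bounded in $L^3$, so $Up_x$ is bounded in $L^{6/5}\subset H^{-1}$, uniformly in $x$. The operator $G_V:H^{-1}\to H^1$ depends smoothly on $V$. Hence $V\mapsto G_V$ is smooth from ${\cal A}$ to ${\cal K}$.

A derivative of $T$ falls on one of the two outer factors, and $|\nabla G_0|\le C/d^2$. Applying Eq.~(\ref{half}) to the remaining two kernels, we get
\[
|T(x)|+|\nabla T(x)|\le C\|K\|\int d_{xy}^{-5/2}\bigl(\|U'\|_2|U(y)|+\|U\|_2|U'(y)|\bigr)dy.
\]
The kernel $d^{-5/2}$ is integrable and so defines a bounded operator on $L^2$. Therefore $T:L^2\times{\cal K}\times L^2\to H^1$ is bounded.

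Eq.~(\ref{res}) thus extends $\mu$ to a smooth map ${\cal A}\to H^1$. The extension does not depend on $V_0$, since smooth potentials are dense. Taking $V_0=V$ shows that the derivative of $\mu$ at a smooth $V$ is $-P_V$. By continuity this holds on all of ${\cal A}$.

For smooth $V$, the operator $P_V-P_0$ has order $-2$ and is compact from $L^2$ to $H^1$. Compactness survives norm limits, so every $P_V$ is Fredholm of index zero. In terms of the eigensections $\varphi_j$ of $D_V$,
\begin{equation}\label{pos}
\langle f,P_Vf\rangle={\rm Tr}\,(fG_V)^2=\sum_{j,k}\frac{|\langle\varphi_j,f\varphi_k\rangle|^2}{\lambda_j\lambda_k}>0
\qquad(f\mbox{ real},\ f\ne0).
\end{equation}
Hence $P_V:L^2\to H^1$ is an isomorphism. Integrating along a segment in ${\cal A}$ gives
\begin{equation}\label{mono}
\int(V-V')(\mu_V-\mu_{V'})<0\qquad(V\ne V'),
\end{equation}
so $\mu$ is injective. This is the concavity argument of Ref.~\cite{bol}. The inverse function theorem now yields:

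\medskip
\noindent{\bf (A)} {\it The map $V\mapsto\mu_V$ is a diffeomorphism of ${\cal A}$ onto an open subset of the real space $H^1$.}

\subsection{Smoothness of solutions}

We use the parameter trick known from Angenent's work \cite{ang}. Suppose that $\mu_{V_s}=t_s$, where $V_s\in{\cal A}$ and $t_s(x)$ is smooth in $(s,x)$. Let $\Phi_a$ be the flow of a smooth vector field $X$, lifted to $E$ by parallel transport. Let $\mu^{(a)}$ be the map $\mu$ for the pulled back metric and connection. Then $V'=V_s\circ\Phi_a$ solves
\begin{equation}\label{flow}
\mu^{(a)}_{V'}=t_s\circ\Phi_a .
\end{equation}

Take $V_0=1$. The pulled back kernel $G_0(\Phi_ax,\Phi_ay)$ has Hadamard's form, with $A$, $w$ and $d^2$ smooth in $(a,x,y)$. All $a$-derivatives of $d^2$ vanish to second order on the diagonal. So all $a$-derivatives of the kernel are $O(1/d)$, with gradient $O(1/d^2)$, and $P_0$ becomes a smooth family of operators of order $-1$. The volume element, $\mu_0$ and $D_{V'}:H^1\to H^{-1}$ are also smooth in $a$. The estimates of sect.~3.1 therefore show that $(a,V')\mapsto\mu^{(a)}_{V'}\in H^1$ is smooth.

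By the implicit function theorem, Eq.~(\ref{flow}) has a solution in $L^2$ that depends smoothly on $(a,s)$ for small $a$. By uniqueness it is $V_s\circ\Phi_a$. Differentiating at $a=0$, we find that $X^kV_s$ lies in $L^2$ and is continuous in $s$, for every $k$. If $X_1,\dots,X_n$ span all tangent spaces, the operator $\sum_iX_i^{2k}$ is elliptic, so $V_s$ is continuous in $s$ with values in $H^{2k}$. We conclude:

\medskip
\noindent{\bf (B)} {\it If $\mu_V$ is smooth, so is $V$. For a smooth family $t_s=\mu_{V_s}$, the number $\sup|V_s|$ is locally bounded in $s$.}

\subsection{Comparison with the periodic boundary condition}

Let $V\in{\cal A}$ be smooth. Let $W$ be a smooth function such that $-\Delta+W$ is positive on ordinary functions. We denote its Green function by $\Gamma_W$, which is pointwise positive, and the constant term in Eq.~(\ref{had}) for $\Gamma_W$ by $\nu_W$. Assume that $\mu_V\le\nu_W$ on $M$.

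Fix $y$ and a unit vector in $E_y$, and put $\psi=\Gamma_W(\cdot,y)$. The ratio $|G_V(\cdot,y)|/\psi$ is continuous on $M$ and equals $1$ at $y$. Suppose that its maximum $q$ exceeds $1$. It is then attained at a point $x\ne y$. Define
\[
\xi=\frac{G_V(\cdot,y)}{q\psi},\quad \gamma=\Gamma_W(\cdot,x),\quad h=\frac{\gamma}{\psi},\quad
v=G_V(\cdot,x)\xi(x),\quad \eta=\gamma\xi-v .
\]
We have $|\xi|\le1$ and $|\xi(x)|=1$. Away from $x$ and $y$, both $\psi$ and $\gamma$ are annihilated by $-\Delta+W$, and both $\psi\xi$ and $v$ by $D_V$. The Leibniz rule gives
\begin{equation}\label{eta}
{\rm div}(\psi^2\nabla h)=0,\qquad D_V\eta=F:=-2\psi\,\nabla^ih\,\nabla_i\xi .
\end{equation}

We need the behaviour at the two points. Let $r$ be the distance from the point in question. Near $y$, the quantities $\xi,h,v,\eta$ are bounded with bounded gradients, and $\partial_rh\to4\pi\gamma(y)>0$. Near $x$ the section $\xi$ is smooth and $1-|\xi|^2=O(r^2)$. In the radial gauge with $\xi(x)=1$, Hadamard's form gives
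\begin{equation}\label{near}
\eta=\nu_W(x)-\mu_V(x)+\frac{z^i\nabla_i\xi(x)}{4\pi r}+O(r),
\end{equation}
with $\partial_r\eta=O(1)$ and $\nabla\eta=O(1/r)$. In particular $\eta\in H^1$.

Remove balls of radius $\epsilon$ around $x$ and $y$, integrate by parts using Eq.~(\ref{eta}), and let $\epsilon\to0$. We obtain
\begin{align}
{\rm Re}\int\langle\eta,F\rangle&\longrightarrow Q(\eta):=\int\bigl(|\nabla\eta|^2+V|\eta|^2\bigr),\label{i1}\\
{\rm Re}\int\langle v,F\rangle&\longrightarrow\nu_W(x)-\mu_V(x),\label{i2}\\
{\rm Re}\int\langle\gamma\xi,F\rangle=\int\psi^2h\,\nabla h\cdot\nabla(1-|\xi|^2)
&\longrightarrow-\int(1-|\xi|^2)\psi^2|\nabla h|^2.\label{i3}
\end{align}
The boundary terms are $O(\epsilon^2)$ in Eq.~(\ref{i1}) and $O(\epsilon)$ in Eq.~(\ref{i3}). In Eq.~(\ref{i2}) only the boundary term $-\oint\langle\partial_rv,\eta\rangle$ around $x$ survives. It tends to the limiting spherical mean of Eq.~(\ref{near}), to which the odd term does not contribute. Since $\eta=\gamma\xi-v$, the three relations combine to
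\begin{equation}\label{key}
\mu_V(x)-\nu_W(x)=Q(\eta)+\int(1-|\xi|^2)\psi^2|\nabla h|^2 .
\end{equation}
Here $Q(\eta)\ge0$ because $V\in{\cal A}$. The integral is strictly positive, because near $y$ we have $|\xi|\to1/q<1$ and $\nabla h\ne0$. This contradicts $\mu_V\le\nu_W$. Hence $q=1$.

Suppose in addition that $\mu_V(y)=\nu_W(y)$. Then $\nu_W-\mu_V$ has a minimum at $y$, so the differentials agree there too. By Eq.~(\ref{had}),
\[
0\le\Gamma_W(z,y)-{\rm Re}\,G_V(z,y)=\frac{W(y)-V(y)}{8\pi}\,|z|+O(|z|^2).
\]
We have proved:

\medskip
\noindent{\bf (C)} {\it If $\mu_V\le\nu_W$ on $M$, then $|G_V|\le\Gamma_W$. Moreover $V(y)\le W(y)$ at every point where $\mu_V(y)=\nu_W(y)$.}
\medskip

Statement (C) is a large $N$ counterpart of the correlation inequalities for plane rotators \cite{gin}. For PBC, its infinitesimal form is related to the theorem that the pointwise square of a Green function is again a Green function \cite{sq}. The use of a test section in Eq.~(\ref{key}) is in the spirit of the variational formula for $\mu_V$ of Hermann and Humbert \cite{hh}.

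\subsection{Existence of a solution}

Put $t_s=(1-s)\mu_1+st$ for $0\le s\le1$, where $\mu_1$ belongs to the constant potential $1$. Let $I$ be the set of $s$ for which $\mu_V=t_s$ has a solution $V_s\in{\cal A}$. It contains $0$ and is open in $[0,1]$ by (A). Each $V_s$ is smooth by (B). We derive three bounds, uniform in $s\in I$, and then show that $I$ is closed.

\medskip
\noindent{\it Lower bound on the spectrum.} For a constant $0<\delta<1$, the eigenfunction expansion gives $\nu_\delta\ge\nu_1+(\delta^{-1}-1)/{\rm Vol}(M)$. Choose $\delta$ so that $\nu_\delta\ge t_s$ for all $s$. By (C),
\begin{equation}\label{spec}
|G_{V_s}|\le\Gamma_\delta\le C/d,\qquad\mbox{and hence}\qquad D_{V_s}\ge\delta .
\end{equation}

\medskip
\noindent{\it Upper bound on the potential.} For $y\in M$, take a smooth cutoff $0\le\chi\le1$ which equals $1$ on the ball $B_\epsilon(y)$, vanishes outside $B_{2\epsilon}(y)$ and has $|\nabla\chi|\le2/\epsilon$. Set
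\[
\tilde t_s=\chi t_s+(1-\chi)\nu_\delta .
\]
Then $\tilde t_s\ge t_s$, with equality on $B_\epsilon(y)$. Also $\|\tilde t_s-\nu_\delta\|_{H^1}=O(\epsilon^{1/2})$ uniformly in $s$.

Fix $\epsilon$ small. By (A) for the trivial bundle, $\tilde t_s=\nu_{W_s}$ for some $W_s$ with $-\Delta+W_s>0$, for all $s\in[0,1]$. By (B) the $W_s$ are smooth and uniformly bounded. By (C), $V_s\le W_s$ on $B_\epsilon(y)$. Finitely many such balls cover $M$, so there is a constant $\Lambda>0$ with
\begin{equation}
V_s\le\Lambda\qquad(s\in I).
\end{equation}

\medskip
\noindent{\it Bound in $L^2$.} Use Eq.~(\ref{res}) with $V_0=\Lambda$, so that $U=V_s-\Lambda\le0$:
\begin{equation}\label{two}
t_s-\mu_0=P_0|U|+T(U,G_{V_s},U).
\end{equation}
The last term is non-negative because $G_{V_s}$ is a positive operator. Thus $P_0|U|\le C$. Since $|G_0|^2\ge c/d^2$ near the diagonal and $M$ is compact, it follows that
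\begin{equation}\label{mor}
\sup_x\int d_{xy}^{-2}|U(y)|\,dy\le C .
\end{equation}
By Eqs.~(\ref{spec}) and (\ref{mor}), together with $2/(d_{yz}d_{zx})\le d_{yz}^{-2}+d_{zx}^{-2}$,
\[
|T(x)|+|\nabla T(x)|\le C\int dy\,\frac{|U(y)|}{d_{xy}^2}\int dz\,\frac{|U(z)|}{d_{yz}d_{zx}}\le C' .
\]
Eq.~(\ref{two}) now bounds $P_0U$ in $H^1$. As $P_0$ is an isomorphism, $V_s$ is bounded in $L^2$.

\medskip
\noindent{\it Passage to the limit.} Let $s_j\in I$ tend to $s$. A subsequence of $V_{s_j}$ converges weakly in $L^2$ to some $V$. Testing Eq.~(\ref{spec}) on smooth sections gives $D_V\ge\delta$, so $V\in{\cal A}$. We identify $\mu_V$ by Minty's argument \cite{min}. Since $t_{s_j}\to t_s$ uniformly, Eq.~(\ref{mono}) gives
\[
\int(V-V')(t_s-\mu_{V'})\le0\qquad\mbox{for all }V'\in{\cal A}.
\]
Put $V'=V-\epsilon f$, divide by $\epsilon>0$ and let $\epsilon\to0$. Then $\int f(t_s-\mu_V)\le0$ for every real $f\in L^2$, so $\mu_V=t_s$.

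Therefore $I=[0,1]$. Together with (A) and (B), this proves part (i) of the theorem. Part (iii) is (C) with $W$ taken to be the PBC solution.

\subsection{Stability and symmetry}

After the fields are integrated out, the weight of the auxiliary field is $e^{-NS/2}$ with $S[V]={\rm Tr}\log D_V-\int tV$. Only the term linear in a variation $U$ needs regularization, and
\[
S[V+U]-S[V]=\int(\mu_V-t)U+{\rm Tr}\bigl[\log(1+B)-B\bigr],\qquad B=G_V^{1/2}UG_V^{1/2}.
\]
The auxiliary field imposes a constraint, so it is integrated in the imaginary direction, $U=if$. Let $a_j$ be the eigenvalues of the self-adjoint operator $G_V^{1/2}fG_V^{1/2}$. At the solution the linear term vanishes, and
\begin{equation}
{\rm Re}\,S[V+if]-S[V]=\frac12\sum_j\log(1+a_j^2),\qquad\sum_ja_j^2=\langle f,P_Vf\rangle .
\end{equation}
By Eq.~(\ref{pos}) this is positive for every $f\ne0$. The Hessian is $P_V$, which is invertible by sect.~3.1. This proves (ii), and shows that the $\sigma$ propagator of the $1/N$ expansion exists.

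A symmetry maps solutions to solutions, so it fixes the unique one. Under $g\to\Omega^2g$, $\sigma\to\Omega^{-2}\sigma$, the operator $D_V$ becomes $\Omega^{-5/2}D_V\Omega^{1/2}$ and stays positive. The Green function is divided by $\sqrt{\Omega(x)\Omega(y)}$, and the distance becomes $\sqrt{\Omega(x)\Omega(y)}\,d+O(d^3)$. Since $\mu_V$ is the limit of $|G_V|-1/(4\pi d)$ on the diagonal, it becomes $\Omega^{-1}\mu_V$. The equation $\mu_V=0$ is thus preserved, which proves (iv).

\section{Critical solutions on $S^1\times S^2$}

From now on $t=0$. The circle has length $L$, and the field acquires a phase $e^{i\theta}$ around it, with $0\le\theta\le\pi$. PBC is $\theta=0$ and APBC is $\theta=\pi$. The sphere has radius $\rho$. By (iv) the solution must be a constant $\sigma=m^2$, and $V=m^2+1/(4\rho^2)$.

\subsection{Case of arbitrary radii}

Let $\Sigma$ be a homogeneous surface whose heat kernel has diagonal value $\kappa(u)$. On $S^1\times\Sigma$, Eq.~(\ref{heat}) for a constant $V>-\theta^2/L^2$ becomes
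\begin{equation}\label{prod}
\mu_V=\int_0^\infty du\Bigl[\frac{\kappa(u)}{L}\sum_{n\in{\bf Z}}e^{-u(V+(2\pi n+\theta)^2/L^2)}-(4\pi u)^{-3/2}\Bigr].
\end{equation}
This is strictly decreasing in $V$ and strictly increasing in $\kappa$.

For the plane, $\kappa=1/(4\pi u)$. Summing over images for $V>0$ and continuing analytically in $V$, we recover the known slab function
\[
\mu^{\rm slab}(V)=-\frac{\sqrt V}{4\pi}+\sum_{n\ge1}\frac{\cos n\theta}{2\pi nL}e^{-nL\sqrt V}
=-\frac{\log(2\cosh L\sqrt V-2\cos\theta)}{4\pi L}.
\]
Its zero $V=m_\theta^2$ satisfies $\cosh Lm_\theta=\frac12+\cos\theta$. For APBC, $m_\pi^2=-(2\pi/3L)^2$.

For the sphere, $4\pi\rho^2\kappa=\sum_{l\ge0}(2l+1)e^{-\beta l(l+1)}$ with $\beta=u/\rho^2$. We compare this sum with $\int_0^\infty e^{-\beta x}dx$, whose integrand is strictly convex. The trapezoidal rule with nodes $l(l+1)$ has weights $2l+1$ and overestimates the integral. The midpoint rule on the intervals $[l^2,(l+1)^2]$ has the same weights, has nodes $l(l+1)+\frac12$, and underestimates it. Hence
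\begin{equation}\label{kap}
1<4\pi u\,\kappa(u)<e^{u/2\rho^2}.
\end{equation}
By Eq.~(\ref{prod}), $\mu_V$ is positive at $V=m_\theta^2$ and negative at $V=m_\theta^2+1/(2\rho^2)$. So for all $L$, $\rho$ and $\theta$,
\begin{equation}\label{band}
|m^2-m_\theta^2|<\frac1{4\rho^2}.
\end{equation}
The lowest eigenvalue is $\lambda_1=V+\theta^2/L^2$, which gives
\begin{equation}\label{apgap}
\frac{5\pi^2}{9L^2}<\lambda_1<\frac{5\pi^2}{9L^2}+\frac1{2\rho^2}\qquad{\rm (APBC)}.
\end{equation}
The constant $5\pi^2/9$ is optimal, as the limit $\rho\to\infty$ shows.

To find the sign of $m^2$, put $\omega_l^2=(l+\frac12)^2/\rho^2+m^2$. On ${\bf R}\times S^2$ with $m=0$, the Green function at a pure time separation $\tau>0$ is $1/(8\pi\rho\sinh(\tau/2\rho))$, which has no constant term. Subtracting it mode by mode, we obtain for $m^2>-1/(4\rho^2)$ the absolutely convergent sum
\begin{equation}\label{mode}
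4\pi\rho^2\mu_V=\sum_{l\ge0}\Bigl[\frac{l+\frac12}{\omega_l}\,\frac{\sinh L\omega_l}{\cosh L\omega_l-\cos\theta}-\rho\Bigr].
\end{equation}
At $m=0$ each term is $\rho(\coth\frac12L\omega_l-1)>0$ for PBC and $\rho(\tanh\frac12L\omega_l-1)<0$ for APBC. Thus, for all radii, $m^2>0$ under PBC and $m^2<0$ under APBC.

The negative sign does not signal an instability. Curvature and anti-periodicity raise every eigenvalue by at least $1/(4\rho^2)+\pi^2/L^2$, and by Eq.~(\ref{apgap}) this always outweighs $m^2$. Fluctuations of $\sigma$, uniform or not, are covered by (ii).

\subsection{Limits of small and large circles}

The small $\beta$ expansion $4\pi u\kappa=1+\beta/3+O(\beta^2)$ and Eq.~(\ref{kap}) give $|4\pi u\kappa-e^{\beta/3}|\le C\beta^2e^{\beta/2}$ for all $\beta$. For $L\ll\rho$ and $m^2$ in the range (\ref{band}), Eq.~(\ref{prod}) then yields $\mu_V=\mu^{\rm slab}(V-\frac1{3\rho^2})+O(L^3/\rho^4)$. The slope of $\mu^{\rm slab}$ at its zero is a negative constant times $L$. Hence
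\begin{equation}
m^2=m_\theta^2+\frac1{12\rho^2}+O(L^2/\rho^4).
\end{equation}

For $L\gg\rho$ and $|m^2|\rho^2\le\frac18$, Eq.~(\ref{mode}) and $\sum(l+\frac12)^{-2}=\pi^2/2$ give
\[
4\pi\rho\,\mu_V=-\frac{\pi^2}4m^2\rho^2+O(m^4\rho^4)+2\cos\theta\,e^{-L\omega_0}\bigl(1+O(m^2\rho^2)\bigr)+O(e^{-2L\omega_0}).
\]
The zero is therefore exponentially small, and expanding $\omega_0$ gives
\begin{equation}
m^2\rho^2=\frac8{\pi^2}\cos\theta\;e^{-L/2\rho}+O\Bigl(\frac L\rho e^{-L/\rho}\Bigr).
\end{equation}
For $\theta=0$ both limits agree with Ref.~\cite{dk1}. For $\theta=\pi$ the second replaces the complex, power-behaved mass of Ref.~\cite{osh}. The Euler--Maclaurin remainder used there is in fact exponentially small.

\subsection{Case of a rotated sphere}

Identify $(\tau,p)$ with $(\tau+L,{\cal R}p)$, where $p$ is a unit vector and ${\cal R}$ is a rotation through a real angle $\alpha\notin2\pi{\bf Z}$, and impose PBC. This describes an imaginary angular velocity. A constant $V$ lies in ${\cal A}$ only if $V>0$, and then the image sum is
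\[
\mu_V(p)={\rm const}+\frac1{4\pi\rho^2}\sum_{n\ge1}\sum_{l\ge0}\frac{2l+1}{\omega_l}\,e^{-nL\omega_l}\,{\sf P}_l(p\cdot{\cal R}^np).
\]
The Legendre polynomials ${\sf P}_l$ are at most $1$ and all equal $1$ at the poles. On the equator the term $n=l=1$ is strictly smaller. So no constant solves the gap equation, for any radii, in accordance with Ref.~\cite{dk2}.

The theorem supplies a unique stable solution for all $L$, $\rho$ and $\alpha$. By (iv) it depends only on the latitude and is symmetric about the equator. For imaginary angular velocity, this proves the existence and the symmetry of the saddle point, which are assumed in Ref.~\cite{mish}.

\section{Critical solutions on $S^1\times S^1\times S^1$}

On a flat torus, translations preserve every flat connection up to gauge. The solution is therefore uniform, has $b=0$ and is stable, for all side lengths and all twists. This answers the question left in Ref.~\cite{osh}.

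If only the circle of length $L$ is twisted, Eq.~(\ref{prod}) applies with $\Sigma=T^2$. The image sum gives $\kappa(u)>1/(4\pi u)$, so $m^2>m_\theta^2$. Under APBC we again have $\lambda_1>5\pi^2/(9L^2)$, whatever the other two lengths.

\section{Summary}

We have shown that $V\mapsto\mu_V$ is a bijection from the smooth potentials with positive kinetic operator onto all real smooth functions, on every closed three-manifold and for every $U(1)$ connection. The large $N$ gap equations thus always have a unique solution of this kind. It is stable, it is conformally covariant at the critical point, and it is bounded above pointwise by the periodic solution. On $S^1\times S^2$ under APBC, $m^2$ is negative for all radii, but the spectrum obeys the sharp bound (\ref{apgap}). The same lower bound holds on the torus.

Our results concern the saddle point at $N=\infty$, and we have not constructed the theory at finite $N$. The proof does not cover boundary conditions that twist only some of the fields, or the complex metrics that describe a real angular velocity.

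\end{document}
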